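# The gap of semiclassical spin ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin gap of the two-leg Heisenberg ladder is calculated in the limit of large spin $s$, with its prefactor and without adjustable parameters. Spin-wave theory in a magnetic field is matched at one loop to the $O(3)$ nonlinear $\sigma$ model, whose mass is known exactly. For identical chains the gap is obtained in closed form for either sign of the inter-chain coupling $K$. For unequal spins it reduces to a single integral. At weak coupling the gap follows a universal law, $|K|^{-1/2}$ times a logarithm to the power $-3/2$, whose amplitude is determined. The two regimes overlap. Together they place the minimum of the gap at $K=J/\pi s$, where it is proportional to the square of the Haldane gap of one chain.

## I. Introduction

According to Haldane [1], an antiferromagnetic chain of large integer spin has a gap that is exponentially small in the spin. The simplest system in which such a gap can be tuned is the Heisenberg ladder,

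$$
H=J\sum_i\left(\mathbf S_i\cdot\mathbf S_{i+1}+\tilde{\mathbf S}_i\cdot\tilde{\mathbf S}_{i+1}\right)+K\sum_i\mathbf S_i\cdot\tilde{\mathbf S}_i ,\qquad J>0, \tag{1}
$$

with spins $s$ and $\tilde s$ on its two legs. Sénéchal [2] mapped it to the nonlinear $\sigma$ model and predicted a gap $\Delta$ whenever $s+\tilde s$ is an integer. His saddle-point estimate is $\Delta\sim\Lambda v\,e^{-2\pi/3g}$, where $\Lambda$ is an unknown cutoff and $g=\sqrt{1+K/2J}/s$ for identical chains. It fails at small $K$. There a separate saddle point, for two coupled $\sigma$ models, predicts that the gap of an integer-spin ladder drops sharply.

The mapping has since been extended to more legs [3] and to other mixed-spin ladders [4], and the renormalization group replaces the exponent by $2\pi/g$. Prefactors are available for wide ladders, treated as strips of a two-dimensional magnet [5]. The initial drop has been studied by bosonization [6], by saddle points [7] and to first order in $K$ [8]. Simulations show that the gap of the spin-1 ladder has a minimum [2,9]. Recently, computer-assisted proofs have established a gap for the spin-1 chain [10] and for the spin-½ ladder at $K=4J$ [11]. To our knowledge, no calculation gives the size of the semiclassical gap of (1) without a fitted constant, or follows it through its minimum.

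In this work we provide such a calculation. Section II treats fixed $K/J$. It borrows the idea of comparing two models through their energies in a magnetic field, used by Hasenfratz, Maggiore and Niedermayer for the $\sigma$ model [12] and by Hasenfratz for the square-lattice antiferromagnet [13]. Section III treats weak coupling with a two-stage renormalization, like the one applied to bilayers by Yin, Troyer and Chakravarty [14]. Section IV compares the results with published numerical data.

The results are asymptotically exact in the sense usual in field theory. They assume the $\sigma$ model description of the low-energy sector and the mass formula of Ref. [12], and they keep every term of the loop expansion that survives in the limit. They are not mathematical theorems.

## II. Intermediate coupling analysis

### A. Matching to the $\sigma$ model

We set the lattice spacing to one and write $\kappa=|K|/2J$. For $s=\tilde s$ and $K>0$ we will show that

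$$
\boxed{\;\Delta=\frac{256\pi}{e}\,Js^2\,\frac{r}{\sqrt\kappa}\,
\exp\left[-\frac{2\pi}{r}\Big(s+\frac12\Big)+\frac{\kappa}{r^2}\Big(1-\frac{\ell}{r}\Big)\right]\;} \tag{2}
$$

where $r=\sqrt{1+\kappa}$ and $\ell=\operatorname{arsinh}\kappa^{-1/2}$. For $K<0$ the result is

$$
\boxed{\;\Delta=\frac{128\pi}{e}\,Js^2\,
\exp\left[-2\pi\Big(s+\frac12\Big)+\mathcal K\Big(\frac1{1+2\kappa}\Big)\right]\;} \tag{3}
$$

where $\mathcal K(a)=\int_0^{\pi/2}d\phi\,(1-a^2\sin^2\phi)^{-1/2}$. At fixed $\kappa$ the relative corrections are $O(1/s)$. Both formulas are special cases of Eq. (16), which holds for any large spins with $s+\tilde s$ an integer.

We probe the ladder with a uniform field $h$ along $z$, and with a twist $S_i^+S_{i+1}^-\to e^{iq}S_i^+S_{i+1}^-$ of every leg bond. These couple to the conserved spin density and current. They therefore enter the $\sigma$ model as a constant gauge field, with no new parameter:

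$$
\mathcal L=\frac\chi2\,(\partial_\tau\mathbf n-ih\,\hat{\mathbf z}\times\mathbf n)^2+\frac\rho2\,(\partial_x\mathbf n+q\,\hat{\mathbf z}\times\mathbf n)^2,\qquad \mathbf n^2=1 . \tag{4}
$$

The topological angle is a multiple of $2\pi$ [2] and is omitted. The velocity is $v=\sqrt{\rho/\chi}$, and we use the inverse coupling $U=2\pi/g=2\pi\sqrt{\rho\chi}$. In the $\overline{\rm MS}$ scheme at energy scale $\mu$, its flow [15] and the exact gap at $h=q=0$ [12] are

$$
\frac{dU}{d\ln\mu}=1+\frac1U+O(U^{-2}),\qquad
\Delta=\frac8e\,\mu\,U(\mu)\,e^{-U(\mu)}\left[1+O(1/U)\right]. \tag{5}
$$

Since $U$ is of order $s$ and appears in the exponent, we need it up to order $s^0$, that is, to one loop.

Let $\Omega^2=h^2-v^2q^2$, with $\Omega\gg\Delta$. The potential in (4) is $-\frac12\chi\Omega^2(1-n_z^2)$. Thus $\mathbf n$ lies in the plane, and its two fluctuation modes have masses $0$ and $\Omega$. The $\overline{\rm MS}$ zero-point energy per unit length of a mode of mass $M$ is

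$$
\mathcal E(M)=\frac{M^2}{4\pi v}\Big(\ln\frac\mu M+\frac12\Big). \tag{6}
$$

Up to a constant, the one-loop energy density is then

$$
\varepsilon=\tfrac12\rho(\mu)\,q^2-\tfrac12\chi(\mu)\,h^2+\mathcal E(\Omega). \tag{7}
$$

We now compute the same quantity on the lattice, for $\Omega$ small compared with the spin-wave bandwidth and the optical gap. The field leaves only one massless mode, a phase with derivative couplings, so the $1/s$ expansion of the energy is infrared finite. The logarithms of $\Omega$ are common to the two models and cancel in the comparison. Only the term of order $q^2$ at fixed $h$ is needed, which is the stiffness of the magnetized ladder.

Label the legs by $\alpha=1,2$, with $s_1=s$ and $s_2=\tilde s$. Each spin is described by its $z$ component and the conjugate azimuth $\varphi$. In the classical ground state the $z$ components $z_\alpha$ are uniform along each leg. The transverse components, of length $p_\alpha=(s_\alpha^2-z_\alpha^2)^{1/2}$, are collinear and satisfy every bond. The energy per rung is

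$$
\varepsilon_{\rm cl}=J\sum_\alpha(z_\alpha^2-p_\alpha^2\cos q)+Kz_1z_2-|K|p_1p_2-h(z_1+z_2). \tag{8}
$$

To lowest order its minimum lies at

$$
z_\alpha=\frac{h}{4J}\;\frac{(4J-K)s\tilde s+|K|s_\alpha^2}{4Js\tilde s+|K|(s^2+\tilde s^2)} . \tag{9}
$$

This gives the classical parameters of Ref. [2],

$$
\rho_0=J(s^2+\tilde s^2),\qquad \chi_0=\frac{z_1+z_2}{h},\qquad U_0=2\pi\sqrt{\rho_0\chi_0}. \tag{10}
$$

In one-loop terms and in prefactors we may use $v=\sqrt{\rho_0/\chi_0}$.

Expanding about this state gives the quadratic form $\frac12\sum_k(\delta\varphi^\dagger P\,\delta\varphi+\delta z^\dagger R\,\delta z)$, with symmetric $2\times2$ matrices

$$
\begin{aligned}
P_{\alpha\alpha}&=2Jp_\alpha^2\cos q\,(1-\cos k)+|K|p_1p_2, & P_{12}&=-|K|p_1p_2,\\
R_{\alpha\alpha}&=2J\left[\frac{s_\alpha^2}{p_\alpha^2}\cos q+\Big(1-\frac{z_\alpha^2}{p_\alpha^2}\cos q\Big)\cos k\right]+|K|\frac{s_\alpha^2p_1p_2}{p_\alpha^4}, & R_{12}&=K-|K|\frac{z_1z_2}{p_1p_2}.
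\end{aligned} \tag{11}
$$

There is also a $\delta z\,\delta\varphi$ term proportional to $z_\alpha\sin q\sin k$. Its first-order effect cancels between $k$ and $-k$, and its second-order effect is $O(h^2q^2)$, so we drop it. The squared frequencies $\omega_1^2,\omega_2^2$ are the eigenvalues of $PR$.

In terms of Holstein–Primakoff bosons, the only on-site quadratic term is $B_\alpha a^\dagger a$, where $B_\alpha$ is the magnitude of the local molecular field. Ordering this term symmetrically produces the constant $-B_\alpha/2$. The one-loop energy per rung is therefore

$$
\varepsilon_1=\tfrac12\langle\omega_1+\omega_2\rangle-\tfrac12(B_1+B_2),\qquad
B_\alpha=s_\alpha\Big(2J\cos q+|K|\frac{p_1p_2}{p_\alpha^2}\Big), \tag{12}
$$

where $\langle\cdots\rangle=\int_{-\pi}^{\pi}dk/2\pi$. The expression for $B_\alpha$ follows from the transverse component of the molecular field, which equals $B_\alpha p_\alpha/s_\alpha$.

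The expansion of (12) in $h^2$ and $q^2$ is singular only near $k=\pi$. At $h=q=0$ the matrix $R(\pi)$ has the null vector $\mathbf a=(s,-\tilde s\operatorname{sgn}K)$. To lowest order, Eqs. (9) and (11) give

$$
\mathbf a^TR\,\mathbf a=\rho_0\left[(k-\pi)^2-q^2\right]+\chi_0h^2,\qquad \mathbf a^TP^{-1}\mathbf a=\chi_0 .
$$

The soft frequency squared is the ratio of these two numbers, $v^2(k-\pi)^2+\Omega^2$, as the $\sigma$ model requires. We isolate the singularity with the reference dispersion

$$
\omega_*=\sqrt{4v^2\cos^2(k/2)+\Omega^2}.
$$

For small $b$ one has $\int_0^{\pi/2}d\phi\,\sqrt{\cos^2\phi+b^2}\simeq1+\frac12b^2\left[\ln(4/b)+\frac12\right]$. Hence

$$
\tfrac12\langle\omega_*\rangle=\frac{2v}{\pi}+\mathcal E(\Omega)\Big|_{\mu=8v}+O(\Omega^4\ln\Omega). \tag{13}
$$

The remainder

$$
W=\langle\omega_1+\omega_2-\omega_*\rangle-B_1-B_2 \tag{14}
$$

can be expanded to first order in $h^2$ and $q^2$ under the integral sign.

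Comparison with (7) now gives $\rho(8v)=\rho_0+\partial W/\partial q^2$ and $\chi(8v)=\chi_0-\partial W/\partial h^2$. Since $\delta U=\pi(\delta\rho/v+v\,\delta\chi)$, we find

$$
U(8v)=U_0+\frac\pi v\,DW+O(1/s),\qquad
D=\left[\frac{\partial}{\partial q^2}-v^2\frac{\partial}{\partial h^2}\right]_{h=q=0}. \tag{15}
$$

Equation (5) then yields the gap:

$$
\Delta=\frac{64}{e}\,v\,U_0\exp\Big(-U_0-\frac\pi v\,DW\Big)\left[1+O(1/s)\right]. \tag{16}
$$

### B. Evaluating the gap

Take $s=\tilde s$ and $K>0$. Then $v=2Jsr$ and $U_0=2\pi s/r$. The canting $c=z_\alpha/s$ satisfies $c^2=h^2/4v^2r^2$, so that $Dc^2=-1/4r^2$. Define

$$
X=\sin^2\frac k2,\qquad Y=\cos^2\frac k2,\qquad X'=X\cos q,\qquad Y'=Y-\frac{q^2}4-c^2\cos k .
$$

The even and odd combinations of the legs diagonalize both $P$ and $R$. To first order in $q^2$ and $c^2$,

$$
\omega_1^2=(4Js)^2X'\,(Y'+\kappa-\kappa c^2),\qquad
\omega_2^2=(4Js)^2(X'+\kappa)(Y'+\kappa c^2). \tag{17}
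$$

The derivatives of the factors are

$$
DX'=-\frac X2,\qquad D(Y'+\kappa-\kappa c^2)=-\frac{X}{2r^2},\qquad D(Y'+\kappa c^2)=-\frac{X+\kappa}{2r^2}.
$$

It follows that

$$
\begin{aligned}
\frac{D\omega_1}{v}&=-\frac1{2r}\left[\sqrt{X(Y+\kappa)}+\frac{X^{3/2}}{r^2\sqrt{Y+\kappa}}\right],\\
\frac{D\omega_2}{v}&=-\frac1{2r}\left[\frac{X\sqrt Y}{\sqrt{X+\kappa}}+\frac{(X+\kappa)^{3/2}}{r^2\sqrt Y}\right],\qquad
\frac{D\omega_*}{v}=-\frac1{2\sqrt Y}.
\end{aligned} \tag{18}
$$

The singularities of the last two expressions at $Y=0$ cancel in their difference.

We substitute $t=\cos(k/2)$ for $\omega_1$ and $t=\sin(k/2)$ for $\omega_2-\omega_*$. With $w=\sqrt{t^2+\kappa}$ and $1-t^2=r^2-w^2$, the averages become

$$
\begin{aligned}
\frac\pi v\langle D\omega_1\rangle&=-\frac1r\int_0^1dt\left[\frac{\kappa w}{r^2}+\frac1w\right],\\
\frac\pi v\langle D(\omega_2-\omega_*)\rangle&=-\frac1r\int_0^1dt\left[\frac{\kappa w}{r^2}-\frac\kappa w-\frac1{w+r}\right].
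\end{aligned} \tag{19}
$$

The integrals are elementary:

$$
\int_0^1\frac{dt}{w}=\ell,\qquad \int_0^1w\,dt=\frac{r+\kappa\ell}{2},\qquad \int_0^1\frac{dt}{w+r}=\ell-r\ln\frac r{\sqrt\kappa}.
$$

Finally $D(B_1+B_2)=-2Js$, which contributes $\pi/r$ to $U$. Adding the terms, we obtain

$$
U(8v)=\frac{2\pi}{r}\Big(s+\frac12\Big)-\frac\kappa{r^2}\Big(1-\frac\ell r\Big)-\ln\frac r{\sqrt\kappa}. \tag{20}
$$

Since $vU_0=4\pi Js^2$, Eq. (16) reduces to Eq. (2).

The loop expansion requires $U_0\gg1$, that is, $K\ll s^2J$. For $J\ll K\ll s^2J$ the ladder becomes a chain of $O(3)$ rotors, which provides an independent check. In this range Eq. (2) tends to $64\,vU_0e^{-U_0}$. This is the known weak-coupling gap of the rotor chain [16], numerical factor included.

### C. Extensions

For $s=\tilde s$ and $K<0$, the classical parameters $v=2Js$ and $U_0=2\pi s$ do not depend on $K$. We have $c^2=h^2/4v^2$, and Eq. (11) gives

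$$
\omega_1^2=(4Js)^2X'Y',\qquad \omega_2^2=(4Js)^2(X'+\kappa)(Y'+\kappa),\qquad DX'=DY'=-\frac X2 . \tag{21}
$$

For the first branch $D\omega_1/v=-\frac12\sqrt{X/Y}$, so

$$
\frac\pi v\langle D(\omega_1-\omega_*)\rangle=\int_0^{\pi/2}d\phi\,\frac{1-\sin\phi}{\cos\phi}=\ln2 . \tag{22}
$$

For the second we use $4(X+\kappa)(Y+\kappa)=(1+2\kappa)^2-\cos^2k$ and find

$$
\frac\pi v\langle D\omega_2\rangle=-\frac\pi2\left\langle\frac{(1+2\kappa)(1-\cos k)}{\sqrt{(1+2\kappa)^2-\cos^2k}}\right\rangle=-\mathcal K\Big(\frac1{1+2\kappa}\Big). \tag{23}
$$

The $B_\alpha$ contribute $\pi$. Thus $U(8v)=2\pi(s+\frac12)+\ln2-\mathcal K$, which gives Eq. (3). The classical mapping predicts a gap independent of $K$ on this side [2]. In fact the gap exceeds its $K\to-\infty$ value by the factor $e^{\mathcal K-\pi/2}$, which survives as $s\to\infty$ and decreases with $|K|$.

We will need the energy scale of a single chain. It has only the branch $\omega_1$ of Eq. (21) and one field $B$. Its inverse coupling, denoted by $u$, is therefore $u(8v)=\pi(s+\frac12)+\ln2$, and

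$$
\Delta_0\equiv\frac8e\,\mu\,u(\mu)\,e^{-u(\mu)}\simeq\frac{64\pi}{e}Js^2e^{-\pi(s+1/2)} . \tag{24}
$$

For integer $s$ this is the Haldane gap, whose prefactor has been estimated by extrapolating numerical data [17]. For half-integer $s$ it is only a crossover scale. As $K\to-\infty$, Eq. (3) reduces to (24) with spin $2s$ and exchange $J/2$, as it must.

For $s\neq\tilde s$ the matrices $P$ and $R$ do not commute, but

$$
\omega_1+\omega_2=\left[\operatorname{tr}PR+2\sqrt{\det PR}\right]^{1/2}.
$$

Equations (9)–(16) then give the gap in terms of one convergent integral of an explicit algebraic function of $\cos k$.

## III. Weak coupling analysis

As $\kappa\to0$, Eqs. (2) and (3) have the same limit,

$$
\Delta\to\frac{256\pi}{e}\,Js^2\,\kappa^{-1/2}e^{-2\pi(s+1/2)} . \tag{25}
$$

This eventually fails, because higher orders contain powers of $(\ln\kappa)/s$. We now sum these logarithms for identical chains. Let $v=2Js$ and

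$$
\eta=\frac{\pi v|K|}{\Delta_0^2}.
$$

For $\eta\gg1$ and $|K|\ll J/s$ we will show that

$$
\boxed{\;\frac{\Delta}{\Delta_0}=2e^{-u},\qquad \frac{e^{2u}}{u^3}=\frac{256}{\pi^2e^2}\,\eta\;} \tag{26}
$$

where $u$ is the large root. The relative corrections are $O(1/u)$ and $O(s\kappa)$. To leading logarithmic accuracy this means

$$
\frac\Delta{\Delta_0}\simeq\frac{\pi e}{2\sqrt2}\;\eta^{-1/2}(\ln\eta)^{-3/2}. \tag{27}
$$

As in Ref. [2], each chain is described by its own $\sigma$ model. We reverse the sign of $\mathbf n_2$ if $K>0$, so that

$$
\mathcal L=\frac{u}{4\pi v}\sum_{\alpha=1,2}\left[(\partial_\tau\mathbf n_\alpha)^2+v^2(\partial_x\mathbf n_\alpha)^2\right]-y\,\mathbf n_1\cdot\mathbf n_2 . \tag{28}
$$

At the lattice scale $u\simeq\pi s$ and $y\simeq|K|s^2$. The rungs also couple the uniform magnetizations of the chains. That term changes $\chi$ by a fraction $O(\kappa)$, and hence $U$ by $O(s\kappa)$, which we neglect.

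Well above the scale at which the chains lock together, they renormalize independently. Integrating out a shell of logarithmic width $dl$ changes $u$ by $-dl$. Each of the two transverse components of $\mathbf n_\alpha$ acquires a variance $dl/u$ from the shell, so $\mathbf n_\alpha$ is shortened by the factor $1-dl/u$ [15]. The amplitude of each field is therefore proportional to $u(\mu)$. Higher loops multiply $d\ln(\text{amplitude})/du$ by $1+O(1/u)$ and change the amplitude by a relative amount $O(1/u)$. Since $y$ multiplies two fields,

$$
y(\mu)=|K|s^2\left(\frac{u(\mu)}{\pi s}\right)^2=\frac{|K|}{\pi^2}\,u(\mu)^2\left[1+O(1/u)\right]. \tag{29}
$$

Writing $\mathbf n_{1,2}\simeq\mathbf n\pm\boldsymbol\psi$ in (28) shows that the relative mode $\boldsymbol\psi$ has a mass $m$ given by

$$
m^2=\frac{4\pi v\,y(m)}{u(m)}=\frac4\pi\,v|K|\,u(m). \tag{30}
$$

The condition $\eta\gg1$ ensures that $m\gg\Delta_0$, so the coupling is still weak at this scale.

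Below $m$ a single $\sigma$ model remains. Its velocity is $v$, by the Lorentz invariance of (28). To find its coupling we again apply a field, with $\Delta\ll h\ll m$. The four fluctuation modes have masses $0$, $h$, $m$ and $\sqrt{m^2+h^2}$. To order $h^2$ the energy changes by

$$
-\frac{2u(\mu)h^2}{4\pi v}+\mathcal E(h)+\mathcal E\big(\sqrt{m^2+h^2}\big)-\mathcal E(m)
=-\frac{h^2}{4\pi v}\left[2u(\mu)+\ln\frac m\mu\right]+\mathcal E(h).
$$

Comparing with (7), where $\chi=U/2\pi v$, we obtain

$$
U(\mu)=2u(\mu)+\ln\frac m\mu . \tag{31}
$$

At $\mu=m$ no large logarithm is left, and further loops contribute $O(1/u)$.

From now on $u$ stands for $u(m)$. Equations (5) and (24) give

$$
\Delta=\frac8e\,m\,(2u)\,e^{-2u},\qquad \Delta_0=\frac8e\,m\,u\,e^{-u}. \tag{32}
$$

Their ratio is $2e^{-u}$. Squaring the second relation and inserting (30) gives the equation for $u$. This completes the derivation of Eq. (26).

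The topological terms do not affect this result. Once the chains are locked, their angles add to $0$ or $4\pi s$, which is trivial. Above the scale $m$ they act only through instantons on a single chain, of size less than $v/m$ and weight of order $e^{-2u}$. These are local events for the low-energy theory and shift its couplings by exponentially small amounts. Equation (26) therefore holds for half-integer as well as integer $s$.

We can now join the two regimes. Substituting the explicit value (24) into (26) gives

$$
u-\frac32\ln\frac u{\pi s}=\pi\Big(s+\frac12\Big)+\frac12\ln\frac\kappa4 , \tag{33}
$$

$$
\Delta=\frac{256\pi}{e}\,Js^2\,\kappa^{-1/2}e^{-2\pi(s+1/2)}\Big(\frac{\pi s}{u}\Big)^{3/2}. \tag{34}
$$

This is the lattice limit (25) multiplied by $(\pi s/u)^{3/2}$. That factor is $1+O(s^{-1}\ln s)$ for $s^{-2}\le\kappa\le1$, while for $\kappa\le s^{-2}$ Eqs. (2) and (3) already reduce to (25). Hence **Eqs. (2) and (3), multiplied by $(\pi s/u)^{3/2}$ when $\kappa<1$, give the gap through both regimes, down to $\eta\gg1$.**

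The minimum lies inside this range. For $K>0$ and $\kappa$ of order $1/s$, Eq. (2) varies as $\kappa^{-1/2}e^{\pi s\kappa}$, which is smallest at $\kappa=1/2\pi s$. To leading order in $1/s$,

$$
\boxed{\;K_{\min}=\frac J{\pi s},\qquad \Delta_{\min}=\frac{e^{3/2}}{8\sqrt{2\pi}}\;\frac{\Delta_0^2}{Js^{3/2}}\;} \tag{35}
$$

The opposite limit $\eta\ll1$ depends on the type of spin. For integer $s$, first-order perturbation theory [8] gives $\Delta=\Delta_0-Zv|K|/2\Delta_0$. Here $Zv/(\omega^2+v^2k^2+\Delta_0^2)$ is the one-magnon pole of the staggered correlation function of a chain.

The normalization used in (29) determines $Z$. At short distances each component of the staggered correlation function equals $u^2/3\pi^2$. Its Fourier transform, in units where $v=1$, is $(4/3\pi)\,p^{-2}\ln(p/\Delta_0)$. For a field of unit residue, Balog and Niedermaier [18] obtained the same expression with coefficient $4/3\pi^2$, from a scaling hypothesis for the form factors. If that hypothesis is granted, $Z\to\pi$ at large $s$, and the drop begins as $\Delta/\Delta_0=1-\eta/2$. None of our other results depends on it.

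For half-integer $s$ the chains are critical below $\Delta_0$, and the gap opens linearly in $|K|$, up to logarithms [19]. Since it decreases for $\eta\gg1$, it must pass through a maximum of order $\Delta_0$ at $\eta$ of order one. For large half-integer spin and $K>0$, the gap thus rises, falls by an exponentially large factor, and rises again.

The argument extends to $n$ chains placed on the vertices of a connected graph. Let $ns$ be an integer, and let the couplings $K_b$ be unfrustrated and of comparable size. The relative modes have masses $m_j^2=(2/\pi)vu\lambda_j$, where the $\lambda_j$ are the nonzero eigenvalues of the graph Laplacian with weights $|K_b|$. Equation (31) becomes

$$
U(\mu)=nu(\mu)+\sum_j\ln\frac{m_j}\mu .
$$

By the matrix-tree theorem $\prod_j\lambda_j=nT$, where $T$ is the sum over spanning trees of $\prod_b|K_b|$. Equations (5) and (24) then give

$$
\frac{\Delta}{\Delta_0}=\sqrt{\frac nT}\left(\frac{\pi e^2\Delta_0^2}{128\,v\,u^3}\right)^{(n-1)/2}\left[1+O(1/u)\right], \tag{36}
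$$

with $u$ evaluated at any of the $m_j$. For example, closing a weakly coupled $n$-leg ladder into an unfrustrated tube divides its gap by $\sqrt n$.

## IV. Comparison with numerical results

We have performed no simulations. The table compares our formulas with Monte Carlo data for chains [20] and with density-matrix renormalization data for ladders at $K=J$ [21]. Energies are in units of $J$, and nothing is fitted.

| System | $s$ | Published gap | Eq. (24) or (2) | Ratio |
|---|---|---|---|---|
| chain | 1 | 0.41048 | 0.664 | 0.62 |
| chain | 2 | 0.08917 | 0.115 | 0.78 |
| chain | 3 | 0.01002 | 0.0112 | 0.90 |
| ladder | 1/2 | 0.5011 | 0.774 | 0.65 |
| ladder | 1 | 0.151 | 0.238 | 0.63 |
| ladder | 3/2 | 0.036 | 0.0412 | 0.87 |

The deviations have the size expected of $1/s$ corrections, and are similar for the two systems.

Reference [21] also quotes gaps of $0.013$ and $0.01$ for $s=2$ and $5/2$. These disagree with Eq. (2), which gives $0.0056$ and $0.0007$. The predicted correlation lengths are about $10^3$ and $10^4$ rungs, and the two quoted values show no exponential decrease with $s$. We suspect that they are limited by system size, but only a larger simulation can decide this.

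The normalization behind Eq. (29) can be tested separately. When the magnon pole dominates, $Z\approx\chi_s\Delta_0/\xi$, where $\chi_s$ is the staggered susceptibility and $\xi$ the correlation length. The chain data of Ref. [20] give about $1.26$, $2.1$ and $2.5$ for $s=1,2,3$. This is consistent with an approach to $\pi$ as $1/s$.

The spin-1 ladder is too far from the limit to test Eq. (26) quantitatively. Its gap does have a minimum for $K>0$ and decreases monotonically with $|K|$ for $K<0$ [7,9], as we find. The simulation of Ref. [2] puts the minimum near $K=0.5J$, and Eq. (35) gives $0.32J$.

## V. Discussion

We have replaced the two saddle-point estimates of Ref. [2] by one asymptotic description, in which the cutoff no longer appears. At intermediate coupling the gap is given by Eqs. (2), (3) and (16). At weak coupling it is given by Eq. (26). The first of the weak-coupling saddle points of Ref. [2] has the correct power $|K|^{-1/2}$, but lacks the logarithm and the amplitude of Eq. (27).

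The drop and the subsequent rise have a simple origin. When the chains lock, their stiffnesses add and the exponent of the gap doubles. Increasing $K$ raises the locking scale $m$, so the doubled stiffness acts over a wider range of energies, and $\Delta\simeq e\Delta_0^2/4mu$ falls. Antiferromagnetic rungs also reduce the uniform susceptibility, which lowers $U$ and raises the gap. The two effects balance at $K=J/\pi s$. Ferromagnetic rungs leave the classical susceptibility unchanged, so there is no such minimum on that side.

Several things remain undone. We have determined only the two ends of the crossover function of $\eta$, and not its form at $\eta\sim1$. The logarithms have been summed only for equal spins. An accuracy of a few percent at $s=1$ would require at least the two-loop term of Eq. (15).

## References

1. F. D. M. Haldane, Phys. Lett. **93A**, 464 (1983); Phys. Rev. Lett. **50**, 1153 (1983).
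2. D. Sénéchal, Phys. Rev. B **52**, 15319 (1995), cond-mat/9506026.
3. G. Sierra, J. Phys. A **29**, 3299 (1996); S. Dell'Aringa, E. Ercolessi, G. Morandi, P. Pieri and M. Roncaglia, Phys. Rev. Lett. **78**, 2457 (1997).
4. T. Fukui and N. Kawakami, *Alternating-spin ladders*, cond-mat/9710082.
5. S. Chakravarty, Phys. Rev. Lett. **77**, 4446 (1996); O. F. Syljuåsen, S. Chakravarty and M. Greven, Phys. Rev. Lett. **78**, 4115 (1997).
6. D. Allen and D. Sénéchal, Phys. Rev. B **61**, 12134 (2000).
7. M. Sato, Phys. Rev. B **72**, 104438 (2005).
8. M. Sato and M. Oshikawa, Phys. Rev. B **75**, 014404 (2007).
9. S. Todo, M. Matsumoto, C. Yasuda and H. Takayama, Phys. Rev. B **64**, 224412 (2001).
10. OpenAI, *The periodic spin-one Haldane gap*, preprint (2026).
11. S. Lu, arXiv:2611.11049.
12. P. Hasenfratz, M. Maggiore and F. Niedermayer, Phys. Lett. B **245**, 522 (1990).
13. P. Hasenfratz, Eur. Phys. J. B **13**, 11 (2000), cond-mat/9901355.
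14. L. Yin and S. Chakravarty, cond-mat/9703138; L. Yin, M. Troyer and S. Chakravarty, cond-mat/9802196.
15. A. M. Polyakov, Phys. Lett. **59B**, 79 (1975); E. Brézin and J. Zinn-Justin, Phys. Rev. B **14**, 3110 (1976).
16. J. Shigemitsu and J. B. Kogut, Nucl. Phys. B **190**, 365 (1981); F. Bruckmann, K. Jansen and S. Kühn, Phys. Rev. D **99**, 074501 (2019).
17. Th. Jolicoeur and O. Golinelli, arXiv:1906.12207.
18. J. Balog and M. Niedermaier, Nucl. Phys. B **500**, 421 (1997), hep-th/9612039.
19. D. G. Shelton, A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. B **53**, 8521 (1996).
20. S. Todo and K. Kato, Phys. Rev. Lett. **87**, 047203 (2001).
21. F. B. Ramos and J. C. Xavier, Phys. Rev. B **89**, 094424 (2014), arXiv:1311.4531.
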